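\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Claim}{Claim}[section]
\newtheorem{Lemma}[Claim]{Lemma}
\newtheorem*{Theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\kin}{k_{\rm in}}
\newcommand{\kout}{k_{\rm out}}

\title{Computing Homotopic Shortest Paths by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efrat, Kobourov and Lubiw showed that $n$ disjoint paths in the plane can
be shortened homotopically in time $O(n^{2+\eps}+k\log^2 n)$, where $k$ is
the size of the input and output. We give an elementary proof, with the
bound $O(n^2+k\log n)$, in which a table of prefix sums takes the place of
both range searching and trapezoidization.
\end{abstract}

\section{Introduction}

Pulling paths taut among obstacles is a basic step in wire
routing~\cite{LM85}. Hershberger and Snoeyink~\cite{HS94} do it by listing
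the crossings of a path with a triangulation, cancelling adjacent repeats,
and running the funnel algorithm~\cite{Ch82,LP84} on what remains. For $n$
paths with $k$ edges this takes $O(nk)$ time, since one edge can have
order $n$ crossings. Efrat, Kobourov and Lubiw~\cite{EKL02} proved that
time $O(n^{2+\eps}+k\log^2 n)$ suffices for disjoint paths, for any fixed
$\eps>0$. They cut the paths into monotone pieces using simplex range
queries, bundle homotopic pieces using the trapezoidization of Bar-Yehuda
and Chazelle~\cite{BC94}, and route one piece per bundle.

Cabello, Liu, Mantler and Snoeyink~\cite{CLMS04} test homotopy of simple
paths by ranking edges and obstacles vertically, after which orthogonal
range queries suffice; see also Erickson's notes~\cite{Er23}. The journal
version~\cite{EKL06} of~\cite{EKL02} has running time
$O(k\log n+n\sqrt n)$, and Bespamyatnikh~\cite{Be03} obtains
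$O(k\log n+n\log^{1+\eps}n)$. These algorithms are faster than ours when
$k$ is small, and they rely on more machinery. Our aim is a short, complete
proof of the theorem of~\cite{EKL02}.

We use the setting of that paper. The input is a set
$\Pi=\{\pi_1,\dots,\pi_n\}$, $n\ge2$, of pairwise disjoint simple polygonal
paths. Their endpoints are the \emph{terminals}, and their other vertices
are \emph{bends}. No two vertices have the same $x$-coordinate. A path may
be a single point; it then serves only as an obstacle and is output
unchanged. Let $T$ be the set of terminals and let $N=|T|\le 2n$.

Two paths are \emph{homotopic} if one can be deformed into the other with
its ends fixed and its interior avoiding $T$. A taut path may touch
terminals, so the \emph{shortest homotopic path} $\sigma_i$ is the shortest
among the uniform limits of polygonal paths homotopic to $\pi_i$. It is
well known to be unique~\cite{HS94,AN20}. Let $\kin$ and $\kout$ be the
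total numbers of edges of the $\pi_i$ and of the $\sigma_i$, and let
$k=\max\{\kin,\kout\}$.

\begin{Theorem}
The paths $\sigma_1,\dots,\sigma_n$ can be computed deterministically in
time $O(n^2+\kin\log n+\kout)$, and hence in time
$O(n^{2+\eps}+k\log^2n)$.
\end{Theorem}

The idea is to give a path the sign $+1$ at each terminal it passes above,
and $-1$ at each terminal it passes below. If two paths run from left to
right past the same terminals without crossing, then every sign of the
lower one is at most the corresponding sign of the upper one. Therefore
\begin{equation}\label{eq:idea}
\text{\emph{their signs all agree if and only if the sums of their signs agree.}}
\tag{$*$}
\end{equation}
So two long crossing sequences can be compared by comparing two integers.
We use this test once to cancel crossings and once to bundle.
Figure~\ref{fig:main} lists the steps, which occupy
Sections~\ref{sec:reduce}, \ref{sec:bundle} and~\ref{sec:route}.

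\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.88\textwidth}
{\bf Main Algorithm}\\
\hspace*{5mm}1. reduce the crossing sequences and cut them where they turn back\\
\hspace*{5mm}2. bundle the pieces that have the same ends and the same sum\\
\hspace*{5mm}3. run the funnel algorithm once per bundle, and concatenate
\end{minipage}}
\caption{The three steps.}\label{fig:main}
\end{figure}

The plan of cutting, bundling and routing is that of~\cite{EKL02}. Reduced
crossing sequences come from~\cite{HS94,CLMS04}, and the use of vertical
ranks comes from~\cite{CLMS04}; such rankings go back to Guibas and
Yao~\cite{GY80}. Lemma~\ref{lem:tight} is the classical innermost-bigon
argument~\cite{FM12}. What we add is the use of~\eqref{eq:idea}, and a count
of bundles based on the same monotonicity. The only geometric algorithm we
quote is the funnel algorithm. We never deform the input paths, so there is
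no need to schedule shortcuts so as to avoid crossings, or to perturb paths
apart afterwards.

\section{Cancelling Crossings to Obtain Monotone Pieces}\label{sec:reduce}

Number the terminals $t_1,\dots,t_N$ from left to right, and let $\ell_i$
be the vertical line through $t_i$. These lines divide the plane into
\emph{slabs}. The input paths have no bends on the lines, and we perturb
any path used in a proof so that it has none either.

The \emph{word} of a path lists the points where it meets the lines. We
write the letter $i^+$, $i^0$ or $i^-$ for a point of $\ell_i$ above, at or
below $t_i$. This letter has \emph{index} $i$ and \emph{sign} $+1$, $0$ or
$-1$. Only the first and last letters have sign $0$, and their indices
differ. The \emph{weight} of a string of letters is the sum of its signs.
A word is \emph{reduced} if neither of the following rules applies to it.
\begin{itemize}
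\item[(R1)] Delete two equal adjacent letters.
\item[(R2)] Delete a letter $i^+$ or $i^-$ that is adjacent to $i^0$.
\end{itemize}
The second rule unwinds a path from its own endpoint. For example,
$1^0\,2^+\,3^+\,4^-\,4^-\,3^-\,2^-\,2^0$ reduces to
$1^0\,2^+\,3^+\,3^-\,2^0$.

Words are too long to write out, so we store them as lists of
\emph{fragments}. A fragment is a string of consecutive crossings made by
a single input edge, and is stored as that edge together with the first
and last index. Figure~\ref{fig:reduce} shows the usual stack algorithm
for reducing a word, applied to whole fragments.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\begin{tabbing}
\hspace{5mm}\=\hspace{5mm}\=\hspace{5mm}\=\kill
{\tt Reduce}$(\pi)$, for a path $\pi$ from $t_a$ to $t_b$\\
start with an empty stack\\
\underline{For} each edge of $\pi$, in order\\
\> $g\leftarrow$ the fragment of all crossings of this edge\\
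\> \underline{While} $g$ and the stack are both non-empty\\
\>\> $f\leftarrow$ the top fragment\\
\>\> find the largest $d\ge0$ such that the last $d$ letters of $f$,\\
\>\>\> read backwards, are the first $d$ letters of $g$\\
\>\> delete these letters from $f$ and $g$\\
\>\> \underline{If} $f$ is empty, pop it; \underline{Else} leave the while loop\\
\> \underline{If} $g$ is non-empty, push it\\
$w\leftarrow$ the contents of the stack, from bottom to top\\
strip all leading letters of index $a$ and trailing letters of index $b$ from $w$\\
return $a^0\,w\,b^0$
\end{tabbing}
\end{minipage}}
\caption{Step 1.}\label{fig:reduce}
\end{figure}

\subsection{Correctness}

\begin{Claim}\label{cl:word}
Every word has a unique reduced form, homotopic paths have the same reduced
word, and {\tt Reduce} returns it.
\end{Claim}

\begin{proof}
The rules shorten the word. Two applications commute unless they overlap,
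which happens only in $xxx$, in $i^0xx$ and in $xxi^0$, where $x=i^\pm$.
In each case both choices lead to a common word. Uniqueness follows by
induction on the length.

The space $\mathbb R^2\setminus T$ is homotopy equivalent to the graph with
a node for each slab and an edge for each of the $2N$ open vertical rays
from the terminals. A word is a walk in this graph. This gives the standard
fact that homotopic paths in $\mathbb R^2\setminus T$, with ends off the
lines, have words that differ by insertions and deletions of equal adjacent
pairs~\cite{HS94,CLMS04}. Given a homotopy of paths from $t_a$ to $t_b$,
restrict the path parameter to $[\delta,1-\delta]$. For small $\delta$, the
two cut ends move along curves that meet no line except $\ell_a$ and
$\ell_b$, respectively. By the fact just stated, the two words agree up to
(R1) and letters of index $a$ at the start and of index $b$ at the end.
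Rule (R2) erases those letters.

Finally, the indices in a fragment are distinct, so (R1) can apply only
where two fragments meet. By the maximality of $d$, it does not apply to
the stack after any edge has been processed. The stripping step exhausts
(R2) and creates no equal adjacent pair.
\end{proof}

\subsection{Non-crossing paths}

The paths in the next lemma are used only in the analysis.

\begin{Lemma}\label{lem:tight}
There are pairwise disjoint simple polygonal paths $\pi_1^*,\dots,\pi_n^*$,
homotopic to $\pi_1,\dots,\pi_n$, whose words are reduced.
\end{Lemma}

\begin{proof}
Among all systems of disjoint simple paths homotopic to the given ones,
take one with the fewest crossings with the lines. Call a subpath a
\emph{cap} if its ends $u,v$ lie on the same line $\ell_i$, it meets no line
in between, and the open segment $uv$ does not contain $t_i$. A rule
applies exactly where there is a cap.

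Suppose there is a cap, and choose one, $\gamma$, with $|uv|$ least. The
region $D$ bounded by $\gamma$ and $uv$ lies in one closed slab, and contains
no terminal except possibly $u$ or $v$. A path entering $D$ through the open
segment $uv$ would have to leave through it too, forming a cap with closer
ends. So $D$ meets the paths only in $\gamma$. Push $\gamma$ across $D$ and
slightly past $uv$, holding an end fixed if it is a terminal. This homotopy
keeps the paths simple and disjoint and lowers the number of crossings, a
contradiction.
\end{proof}

\subsection{Division into monotone pieces}

In a reduced word, two adjacent letters with the same index must be $i^+$
and $i^-$, in some order. Call such a pair a \emph{turn}. Cut each reduced
word in the middle of every turn, and discard any part with only one
letter. After crossing a line into a slab, a path next meets either the
same line or the far side of the slab. Hence each part has indices
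$i,i+1,\dots,j$, in increasing or decreasing order, for some $i<j$.

The part corresponds to a subpath of some $\pi^*\in\{\pi_1^*,\dots,\pi_n^*\}$,
its \emph{strand}, which meets each of $\ell_i,\dots,\ell_j$ once. The
strands are pairwise disjoint. Now change the signs of the first and last
letters of the part to $0$, and call the result a \emph{piece}. The example
above has the pieces $1^0\,2^+\,3^0$ and $3^0\,2^0$.

When comparing pieces we ignore their direction. A piece is then a function
$\mu:\{i,\dots,j\}\to\{-1,0,1\}$ that vanishes exactly at $i$ and $j$. Its
\emph{length} is $j-i$, the number of slabs its strand crosses.

\subsection{Implementation and run-time analysis}

\begin{Lemma}\label{lem:table}
After $O(N^2+\kin\log N)$ preprocessing time, the weight of any fragment
can be found in constant time.
\end{Lemma}

\begin{proof}
Divide the input edges into $\lceil\kin/N^2\rceil$ groups of at most $N^2$
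edges. For each group we arrange its edges and all the terminals in a list,
as follows. Sweep a vertical line from left to right, keeping the edges
that cross it in a balanced search tree. On reaching a terminal or the left
end of an edge, insert it in the list directly after the edge immediately
below it on the sweep line, or at the front if there is none. (Edges are
treated as open segments, and of two edges that start at the same bend the
lower goes first.) Nothing is removed from the list. By induction, the
objects on the sweep line always appear in the list in bottom-to-top order.

Let $r(i)$ be the rank of $t_i$ among the terminals in the list, and let
$h(e)$ be the number of terminals that precede the edge $e$. If $e$ crosses
$\ell_i$, it passes above $t_i$ exactly when $r(i)\le h(e)$. For
$0\le h,j\le N$, tabulate the prefix sums
\[
W[h,j]=\sum_{i=1}^{j}
\begin{cases}+1&\text{if } r(i)\le h,\\-1&\text{otherwise.}\end{cases}
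\]
The fragment of $e$ with indices $i,\dots,j$ has weight
$W[h(e),j]-W[h(e),i-1]$. A group of $q\le N^2$ edges costs
$O((q+N)\log N+N^2)$ time, and summing over the groups gives the bound.
\end{proof}

\begin{Lemma}\label{lem:step1}
All pieces can be found in time $O(N^2+\kin\log N)$. There are at most
$\kin$ of them, and their non-zero letters are stored as at most $\kin$
fragments in total.
\end{Lemma}

\begin{proof}
The range of lines crossed by an edge is found by binary search. Consider
the search for $d$ in {\tt Reduce}. To test a candidate value, first check
in constant time that the two strings of $d$ letters have the same indices
in the same order. If so, they come from two input edges that cross the
same lines and do not cross each other. By~\eqref{eq:idea}, the strings are
equal exactly when their weights are equal, and Lemma~\ref{lem:table}
decides this in constant time. So binary search finds $d$ in $O(\log N)$
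time. Each search either is followed by a pop or is the last one for its
edge, so there are at most $2\kin$ searches.

At most one fragment per edge survives. Since the indices in a fragment are
distinct, stripping removes at most two letters from each fragment, and
turns occur only between fragments. Thus one scan of the fragments produces
the pieces, and a path yields at most as many pieces as it has edges.
\end{proof}

\section{Bundling Equal Pieces}\label{sec:bundle}

A \emph{bundle} is a class of equal pieces. The following lemma shows both
how to recognize the bundles and why there are few of them.

\begin{Lemma}\label{lem:order}
Suppose the strands of the pieces $\mu$ and $\nu$ cross a common slab, with
that of $\mu$ below. Then $\mu(m)\le\nu(m)$ for every $m$ in both domains.
\end{Lemma}

\begin{proof}
Two disjoint arcs across a slab meet its two sides in the same order.
Going from slab to slab, we see that the strand of $\mu$ is below that of
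$\nu$ on $\ell_m$. This rules out $(\mu(m),\nu(m))=(1,-1)$.

Suppose $(\mu(m),\nu(m))=(0,-1)$. The strand of $\nu$ crosses $\ell_m$ at a
point $p$ below $t_m$, and crosses both slabs next to $\ell_m$. The strand
of $\mu$ ends on $\ell_m$ below $p$. This end is not a terminal, so it
belongs to a turn: an arc of the same path joins it, within one of those
two slabs, to a point of $\ell_m$ above $t_m$. That arc separates $p$ from
the far side of the slab, so the strand of $\nu$ meets it. This contradicts
Lemma~\ref{lem:tight}. The remaining case, $(1,0)$, is symmetric.
\end{proof}

By Lemma~\ref{lem:order} and~\eqref{eq:idea}, two pieces with the same
domain $\{i,\dots,j\}$ are equal exactly when they have the same weight.
Step~2 therefore adds up the weights of the fragments of each piece, and
files the piece in a balanced search tree under the key
$(i,j,\text{weight})$. There are $O(N^3)$ possible keys, so this takes
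$O(\kin\log N)$ time in all.

\begin{Lemma}\label{lem:count}
The lengths of the distinct pieces add up to less than $2N^2$.
\end{Lemma}

\begin{proof}
Fix one of the $N-1$ bounded slabs. Take one piece from each bundle that
crosses it, and list these pieces in the bottom-to-top order of their
strands. Two neighbours in the list differ at some index $m$ in both
domains. This is clear if the domains are equal. Otherwise, as both domains
contain the two sides of the slab, an end of one is interior to the other,
and there exactly one of the two pieces vanishes. Charge the pair of
neighbours to $m$.

By Lemma~\ref{lem:order}, the values at $m$, where defined, never decrease
along the list. They lie in $\{-1,0,1\}$, so $m$ is charged at most twice.
The list thus has at most $2N+1$ entries, and the total length is at most
$(N-1)(2N+1)$.
\end{proof}

\section{Shortest Paths}\label{sec:route}

We use the funnel algorithm in the following form~\cite{Ch82,LP84}:
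\emph{the shortest path between two points of a triangulated simple polygon
can be computed in time linear in the number of triangles.}

The \emph{gates} of the letters $i^+$, $i^0$ and $i^-$ are the closed
upward ray from $t_i$, the point $t_i$, and the closed downward ray from
$t_i$. A path \emph{follows} a word or a piece if it starts at the first
gate, visits the gates in order, and ends at the last. A shortest such path
is straight between consecutive visits.

\begin{Claim}\label{cl:funnel}
A shortest path following a piece can be computed in time linear in the
length of the piece.
\end{Claim}

\begin{proof}
Let the domain be $\{i,\dots,j\}$. Write out the letters from the
fragments, and clip the gates to a fixed horizontal strip with $T$ in its
interior. Nothing is lost, since projecting a path onto the strip does not
lengthen it and keeps the visits on their gates. If $j=i+1$, the answer is
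the segment $t_it_j$. Otherwise the convex hulls of consecutive clipped
gates are triangles and trapezoids that form an $x$-monotone simple
polygon. A shortest path following the piece lies in this polygon, and
every path from $t_i$ to $t_j$ in the polygon follows the piece. Add a
diagonal to each trapezoid and run the funnel algorithm.
\end{proof}

\begin{Lemma}\label{lem:concat}
Let $\pi\in\Pi$ have the reduced word $w$. Concatenating shortest paths
that follow the pieces of $w$, in their order and direction in $w$, gives
the shortest path homotopic to $\pi$.
\end{Lemma}

\begin{proof}
Reduction only deletes letters, so by Claim~\ref{cl:word} every polygonal
path homotopic to $\pi$ follows $w$. The gates are closed, so limits of
such paths follow $w$ too.

Conversely, let $\tau$ be a shortest path following $w$. Move each visit to
a ray slightly away from its terminal, and at each turn bend the vertical
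segment slightly into the slab used there by $\pi^*$. The resulting path
and $\pi^*$ pass through the same open rays and open slabs in the same
order. These sets are convex, so linear interpolation between corresponding
arcs is a homotopy. Thus $\tau$ is a limit of paths homotopic to $\pi$, and
it is the shortest homotopic path.

At a turn of index $i$, the segment joining the two visits contains $t_i$,
which lies on both gates. Moving both visits to $t_i$ therefore does not
lengthen $\tau$. After doing this at every turn we have a concatenation of
paths that follow the pieces. Every such concatenation follows $w$, so the
shortest is obtained by minimizing for each piece separately.
\end{proof}

\begin{proof}[Proof of the Theorem]
Steps 1 and 2 take $O(N^2+\kin\log N)$ time, by Lemma~\ref{lem:step1} and
Section~\ref{sec:bundle}. In step 3 we apply Claim~\ref{cl:funnel} to one
piece from each bundle, and store the result with any straight-angle
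vertices removed. By Lemma~\ref{lem:count} this takes $O(N^2)$ time. We then
replace each piece by the stored path of its bundle, reversed if necessary.
By Lemma~\ref{lem:concat} this gives $\sigma_1,\dots,\sigma_n$. Copying takes
constant time per piece and per output edge, which is $O(\kin+\kout)$. As
$N\le2n$, the total is $O(n^2+\kin\log n+\kout)$.
\end{proof}

\section{Conclusion and Open Problems}

Because disjoint paths are vertically ordered, a single integer decides
whether two monotone stretches over the same range pass the terminals in
the same way. Together with a plane sweep, a stack and the funnel
algorithm, this gives homotopic shortest paths in time
$O(n^2+\kin\log n+\kout)$.

The quadratic term arises in two places: the table of
Lemma~\ref{lem:table}, and the separate routing of each bundle. It would be
interesting to reach the near-linear term of~\cite{Be03} by an argument as
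short as this one. The method needs disjointness, since without it the
strings $2^+3^-$ and $2^-3^+$, which have equal weight, can both occur. We
do not know an equally simple treatment of crossing paths, which
Bespamyatnikh~\cite{Be03} handles by other means.

\end{document}
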